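\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Maximal lepton-universal $C_9$ in the BDW model\\ with gauge kinetic mixing}

\vspace{1cm}{\bf Abstract}
\end{center}

The model of B\'elanger, Delaunay and Westhoff (BDW) contains a $U(1)_X$ gauge boson $Z'$, vectorlike fermions and two scalars. We determine how much it can contribute to $b\to s\ell^+\ell^-$ when $U(1)_X$ mixes kinetically with hypercharge. The Wilson coefficients and the gauge contribution to the muon $g-2$ are obtained in closed form, exactly in the mixing coefficient. The previously reported viable regions turn out not to be realized in the model. Using $B_s$ mixing, $Z$-pole data and dimuon searches, we eliminate the couplings analytically and bound the lepton-universal shift of $C_9$. For a 10\% effect in $B_s$ mixing and moderately mixed vectorlike quarks above 1.6 TeV, the shift is at most about 0.73 for $10.6\text{ GeV}<m_{Z'}<10$ TeV, and 0.61 above 15 GeV. An explicit point comes within about 20\% of the bound. We also derive a lower bound on the dimuon signal of a mostly invisible $Z'$ from its interference with the photon. In an idealized description of the LHCb search, it tightens the limit on kinetic mixing by up to a factor of 1.7. With one additional singlet fermion, a 12 GeV $Z'$ gives $C_9^\text{NP}=-0.9$ and lies at the edge of the present sensitivity.

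\section{Introduction}

Many extensions of the standard model (SM) were built to explain the muon $g-2$ together with a violation of lepton universality in $B$ decays. Neither discrepancy is seen today. The final Fermilab measurement and the 2025 SM prediction give \cite{gm2}
\begin{equation}
a_\mu^\text{exp}-a_\mu^\text{SM}=(38\pm63)\times10^{-11},
\end{equation}
and LHCb finds $R_K=0.95\pm0.05$ and $R_{K^*}=1.03\pm0.08$ \cite{RK}.

The tension in $B^0\to K^{*0}\mu^+\mu^-$ has persisted. It is described by
\begin{equation}
\mathcal H_\text{eff}=-\mathcal N\sum_i C_i\mathcal O_i+h.c.,\qquad
\mathcal N=\frac{\alpha G_F}{\sqrt2\pi}V_{tb}V_{ts}^*,
\end{equation}
with $\mathcal O_{9(10)}=[\bar s\gamma_\mu P_Lb][\bar\ell\gamma^\mu(\gamma_5)\ell]$. Subject to the treatment of hadronic effects, LHCb obtains \cite{LHCbC9}
\begin{equation}
C_9^\text{NP}=-0.93^{+0.18}_{-0.16}.
\label{fit}
\end{equation}
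A new physics explanation therefore needs nearly the same shift of $C_9$ for electrons and muons.

In the BDW model \cite{BDW}, the $Z'$ boson couples to quarks through mixing with vectorlike quarks, and to muons through a loop. Dinh and Tran \cite{DT} added gauge kinetic mixing \cite{Holdom}, computed the Wilson coefficients, and found viable regions in two-dimensional slices of the parameter space. They later included a coupling to electrons \cite{DT2}. Allanach and Gubernari \cite{AG} showed at dimension six that the kinetic mixing of a heavy $Z'$ shifts $C_9$ universally and leaves $C_{10}$ unchanged. Universal $Z'$ bosons above the LEP2 energy were bounded using $B_s$ mixing and contact interactions in Ref.~\cite{AS}, and dark photons lighter than the $B$ meson were studied in Ref.~\cite{Datta}.

These works leave open how large a universal $C_9$ the model can produce. The difficult case is a $Z'$ of tens of GeV. Contact-interaction limits do not apply to it, and it can hide from dimuon searches by decaying to the new scalars. In this paper we show that the gauge coupling needed to hide it also enhances a box contribution to $B_s$ mixing. This leads to our main result, Eqs.~(\ref{ceiling}) and (\ref{global}), which bounds $C_9^\text{NP}$ for all values of the gauge coupling and the kinetic mixing.

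Section 2 describes the model. Section 3 derives the new physics contributions and corrects two points of Ref.~\cite{DT}. Section 4 derives the bounds and gives benchmark points. Section 5 concludes.

\section{BDW model with kinetic mixing}

\subsection{The model}

The new fields are a vectorlike lepton doublet $L$, a vectorlike quark doublet $Q$, and SM-singlet scalars $\chi$ and $\phi$. Their $U(1)_X$ charges are $1$, $-2$, $-1$ and $2$, and the SM fields are neutral. The relevant terms are
\begin{align}
\mathcal L\supset{}&-\frac k2B_{\mu\nu}X^{\mu\nu}
-\big[\,y\,\overline{\ell_L}L_R\chi+w_i\,\overline{q^i_L}Q_R\phi+r\phi\chi^2\nonumber\\
&\qquad\qquad\qquad+m_L\overline{L_L}L_R+M_Q\overline{Q_L}Q_R+h.c.\big].
\end{align}
Of the new scalars only $\phi$ has a vacuum expectation value, $u=\langle\phi\rangle$. It splits $\chi$ into real fields $\chi_r$ and $\chi_i$. With $s_W$ and $c_W$ the sine and cosine of the weak angle, we define
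\begin{equation}
M^2=8g_X^2u^2,\quad \alpha_X=\frac{g_X^2}{4\pi},\quad \epsilon=kc_W,\quad
\tau=\frac{m_L^2}{m_{\chi_r}^2},\quad \delta=\frac{m_{\chi_i}^2}{m_{\chi_r}^2}-1 .
\end{equation}

The heavy quark doublet has $m_Q^2=M_Q^2+|w|^2u^2$. The light left-handed doublets acquire the $U(1)_X$ charge matrix $-2\xi_i\xi_j^*$, where $\xi_i=w_iu/m_Q$. Their electroweak couplings stay diagonal, because $Q$ and $q_L$ have the same SM charges. The coupling of $X_\mu$ to $\overline{s_L}\gamma^\mu b_L$ is thus
\begin{equation}
g_{sb}=-2g_X\xi_s\xi_b^* .
\label{gsb}
\end{equation}

The right-handed coupling is fixed by the left-handed one. The fourth row of the down-quark mass matrix $M^d$ is $(0,0,0,M_Q)$. The fourth row of $M^dV_R^\dagger=V_L^\dagger M^d_\text{diag}$ then gives $(V_R)_{j4}=(m_j/M_Q)(V_L)_{j4}$. The parameters $A_{bs}=(V_L)_{34}(V_L)_{24}^*$ and $B_{bs}=(V_R)_{34}(V_R)_{24}^*$ therefore obey the exact tree-level relation
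\begin{equation}
B_{bs}=\frac{m_bm_s}{M_Q^2}\,A_{bs}.
\label{AB}
\end{equation}
They were varied independently in Ref.~\cite{DT}, where the allowed region has $B_{bs}/A_{bs}\approx-0.5$. Even apart from its sign, this ratio would need $M_Q<1$ GeV. For $M_Q$ above the electroweak scale the right-handed current is negligible, and we drop it.

\subsection{The gauge kinetic mixing}

The neutral gauge sector is usually diagonalized explicitly \cite{Babu,Curtin}. It is simpler here to invert its quadratic action. Let $t=q^2$, and let $Z_0$ be the SM combination, with mass parameter $m_0=m_W/c_W$. The transverse fields $V=(A,Z_0,X)$ have $\mathcal L=-\frac12V^TKV+V\cdot J$, where
\begin{equation}
K=\begin{pmatrix}t&0&kc_Wt\\0&t-m_0^2&-ks_Wt\\kc_Wt&-ks_Wt&t-M^2\end{pmatrix}.
\end{equation}
Eliminating first $A$ and $Z_0$, and then $X$, gives the SM photon and $Z_0$ exchange plus one term,
\begin{equation}
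\delta\mathcal L=\frac{1}{2\Delta(t)}\Big[\sum_f \bar f\,g_f(t)\gamma^\mu f\Big]^2,\qquad
g_f(t)=g_XX_f-kg_Y\frac{m_W^2Q_f-tY_f}{m_0^2-t}.
\label{exchange}
\end{equation}
The sum runs over chiral fermions, and
\begin{equation}
\Delta(t)=t-M^2-k^2c_W^2t-\frac{k^2s_W^2t^2}{t-m_0^2}
=(1-k^2)\frac{(t-m_Z^2)(t-m_{Z'}^2)}{t-m_0^2}.
\label{Delta}
\end{equation}
The second form defines the physical masses. Comparing the two forms at $t=0$ and at the pole $t=m_0^2$, we get
\begin{equation}
m_0^2M^2=(1-k^2)m_Z^2m_{Z'}^2,\qquad
k^2s_W^2m_0^4=(1-k^2)(m_0^2-m_Z^2)(m_{Z'}^2-m_0^2).
\end{equation}
With $\rho=m_0^2/m_Z^2$, the ratio of these equations is
\begin{equation}
\frac{\epsilon^2}{M^2}=\frac{c_W^2}{s_W^2}(\rho-1)\left(\frac1{m_0^2}-\frac1{m_{Z'}^2}\right).
\label{rho}
\end{equation}

The residue of Eq.~(\ref{exchange}) at $t=m_Z^2$ shows that the $Z$ couples to leptons in proportion to $m_W^2Q_f-m_Z^2Y_f$. Hence $\sin^2\theta_\text{eff}=1-\rho c_W^2$ at tree level. Fixing $\alpha$, $G_F$ and $m_Z$ fixes $\rho s_W^2c_W^2$, so to first order in $\rho-1$
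\begin{equation}
\delta\sin^2\theta_\text{eff}=-\frac{c_W^4}{c_W^2-s_W^2}(\rho-1).
\label{seff}
\end{equation}
No expansion in $k$ has been made.

\section{New physics contributions}

\subsection{Muon $g-2$}

A neutral vector boson of mass $m_V\gg m_\mu$ contributes $m_\mu^2(g_V^2-5g_A^2)/(12\pi^2m_V^2)$ \cite{Leveille}. The sum over $Z$ and $Z'$ thus depends only on their total exchange amplitude at $t=0$. By Eq.~(\ref{exchange}), this is the SM amplitude plus a purely vectorial term of strength $\epsilon^2e^2/M^2$. Relative to the SM with the same $\alpha$, $G_F$ and $m_W$,
\begin{equation}
\Delta a_\mu^\text{gauge}=\frac{\alpha}{3\pi}\frac{\epsilon^2m_\mu^2}{M^2}
\label{amu}
\end{equation}
for any $k$. This includes the change of the $Z$ diagram, which is of the same order as the $Z'$ diagram kept in Ref.~\cite{DT}. The $L$--$\chi$ loop adds the term proportional to $|y|^2$ given in Ref.~\cite{BDW}.

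\subsection{Wilson coefficients}

We insert the lepton charges into Eq.~(\ref{exchange}), use Eq.~(\ref{Delta}), and neglect lepton masses. For every lepton flavor,
\begin{equation}
\begin{pmatrix}C_9^\text{NP}\\ C_{10}^\text{NP}\end{pmatrix}
=\frac{C_U}{(1-t/m_Z^2)(1-t/m_{Z'}^2)}
\begin{pmatrix}1-3t/4m_W^2\\ -t/4m_W^2\end{pmatrix},
\qquad C_U=-\frac{\epsilon e\,g_{sb}}{\mathcal NM^2}.
\label{C9}
\end{equation}
At $t=0$ this has the structure found in Ref.~\cite{AG}. The propagator linking the quark and lepton currents is transverse, so it does not contribute to $B_s\to\ell^+\ell^-$.

The coupling $y$ gives the left-handed muon an effective $U(1)_X$ charge $X_\text{eff}$, which we compute at $t=0$. Let $a=m_{\chi_r}^2$, $a'=m_{\chi_i}^2$ and
\begin{equation}
I(a,a')=\frac12\int_0^\infty\frac{p^2\,dp}{(p+m_L^2)(p+a)(p+a')},
\end{equation}
where $p$ is the squared Euclidean loop momentum. Dimensional regularization is understood, and the mass-independent divergence cancels below.

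Attaching $X_\mu$ to the scalar line gives $X_\chi|y|^2I(a,a')/16\pi^2$. Differentiating the muon self-energy, with the external momentum routed through the scalar, gives the wave-function factor
\begin{equation}
\delta Z=\frac{|y|^2}{32\pi^2}\,[I(a,a)+I(a',a')].
\end{equation}
Routing the momentum through $L$ instead shows that a gauge boson attached to $L$ gives $\delta Z$ times the charge of $L$. For the electroweak charges this cancels against the external-leg correction. For the $U(1)_X$ charge, $X_L=-X_\chi=1$ gives
\begin{align}
X_\text{eff}&=\frac{|y|^2}{32\pi^2}F,\nonumber\\
F&=I(a,a)+I(a',a')-2I(a,a')
=\frac{\delta^2}{2}\int_0^\infty\frac{p^2\,dp}{(p+\tau)(p+1)^2(p+1+\delta)^2}.
\label{F}
\end{align}
The muonic coefficients then receive the additional terms
\begin{equation}
C_9^\mu=-C_{10}^\mu=C_L,\qquad C_L=-\frac{g_Xg_{sb}X_\text{eff}}{2\mathcal NM^2}.
\label{CL}
\end{equation}

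This coupling was first obtained in Ref.~\cite{BDW}, which notes that gauge invariance makes it vanish at $\delta=0$. The formulas of Ref.~\cite{DT} do not have this property. At $k=q^2=m_\ell=0$ they contain $2(f_A+g_A)$, in their notation, in place of $F$. For $\tau=1$ and $\delta=0$ one reads off $f_A=0$ and $g_A=1/2$. For general masses, integrating the nonlogarithmic term of $g_A$ by parts gives $2(f_A+g_A)=F+1$.

At their benchmark, $\tau=1.78$ and $\delta=1$, partial fractions give $F=0.018$. The coefficient there is $|C_L|=0.015$, whereas $F+1$ would give 0.87. Independently of Eq.~(\ref{AB}), this removes the viable regions found around that point.

\subsection{$B_s$ mixing}

The operator $(\bar s\gamma_\mu P_Lb)^2$ is generated by gauge boson exchange and by a box with $Q$ and $\phi$. Its coefficient in the Hamiltonian is \cite{AGPY}
\begin{equation}
\frac{g_{sb}^2}{2M^2}+\frac{(w_sw_b^*)^2}{128\pi^2m_Q^2}=\frac{g_{sb}^2}{2M^2}(1+z),
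\qquad z=\frac{m_Q^2}{32\pi^2u^2}=\frac{\alpha_Xm_Q^2}{\pi M^2}.
\label{z}
\end{equation}
The two terms have the same phase and cannot cancel. The box is written for $u\ll m_Q$. Outside this limit it is an ordinary one-loop correction, of a size that we neglect throughout.

The relative change of the mixing amplitude is \cite{DKL}
\begin{equation}
\delta_s\equiv\frac{M_{12}}{M_{12}^\text{SM}}-1
=\frac{g_{sb}^2\,D}{4\sqrt2G_FM^2(V_{tb}V_{ts}^*)^2R_\text{SM}},\qquad D=\eta+\eta_Qz .
\label{ds}
\end{equation}
Here $R_\text{SM}=1.34\times10^{-3}$, and $\eta$ and $\eta_Q$ describe the QCD running from $m_{Z'}$ and from $m_Q$. Eliminating $g_{sb}$ between Eqs.~(\ref{C9}) and (\ref{ds}) also removes the CKM factor:
\begin{equation}
C_U^2=\Lambda^2\,\frac{\delta_s}{D}\,\frac{\epsilon^2}{M^2},\qquad
\Lambda^2=\frac{32\sqrt2\,\pi^3R_\text{SM}}{\alpha G_F}=(4.63\text{ TeV})^2,
\label{master}
\end{equation}
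where $\alpha=1/133$. This relation holds for complex couplings.

\subsection{Dimuon spectrum}

Write the $Z'$ width due to kinetic mixing alone as $\Gamma_0=\gamma_0\epsilon^2m_{Z'}$. For $m_{Z'}\ll m_Z$, $\gamma_0=(\alpha/3)\sum N_cQ_f^2$, which is 0.016 near 11 GeV. Let $\Gamma$ be the total width and $\mathcal B=\Gamma_0/\Gamma$.

A dimuon limit $|\epsilon|<\epsilon_0$ on the minimal dark photon is commonly recast as $\mathcal B\epsilon^2<\epsilon_0^2$ \cite{recast}. This omits the interference with the photon. Kahlhoefer et al.\ \cite{KMST} included interference numerically for heavy $Z'$ bosons and found it important at large widths. We now show that for a light $Z'$ it matters even when $\Gamma$ is far below the mass resolution $\sigma_m$.

For $m_{Z'}\ll m_Z$, Eq.~(\ref{exchange}) multiplies the photon amplitude near the resonance by $1+\epsilon^2/(x+i\gamma)$, where $x=t/m_{Z'}^2-1$ and $\gamma=\Gamma/m_{Z'}$. The relative change of the Drell--Yan spectrum is
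\begin{equation}
\frac{\epsilon^4+2\epsilon^2x}{x^2+\gamma^2}
=\frac{\epsilon^2}{\gamma_0}\int_0^\infty d\nu\,e^{-\gamma\nu}\,
\big(\mathcal B\cos\nu x+2\gamma_0\sin\nu x\big).
\label{shape}
\end{equation}
The second term is not suppressed by $\mathcal B$.

We describe the search as a least-squares fit of a Gaussian peak, centered at $x_0$ and of width $\sigma=2\sigma_m/m_{Z'}$. The background fit absorbs slow variations. We model this by giving the mode $\omega=\nu\sigma$ a weight $W(\omega)\geq0$, which may be any nondecreasing function with $W=1$ for $\omega\geq1$. This idealizes the LHCb procedure \cite{LHCbA}, which uses Legendre modes up to order ten in a window of $\pm12.5\sigma_m$, corresponding to $\omega\lesssim0.85$ at its center.

The detector and the fitted peak each supply a factor $e^{-\omega^2/2}$. We normalize the fitted yield so that a minimal dark photon gives $\epsilon^2$ at $x_0=0$. Its expectation is then
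\begin{equation}
\epsilon_\text{fit}^2(x_0)=\epsilon_\text{eff}^2\,
\big\langle e^{-\omega\gamma/\sigma}\cos(\omega x_0/\sigma-\vartheta)\big\rangle,\qquad
\epsilon_\text{eff}^2=\epsilon^2\sqrt{\mathcal B^2+4\gamma_0^2},
\label{efit}
\end{equation}
where $\tan\vartheta=2\gamma_0/\mathcal B$, and the average is over $\omega>0$ with weight $We^{-\omega^2}$.

To bound it from below, choose $x_0=2\vartheta\sigma/\sqrt\pi$. Since $0\leq\vartheta\leq\pi/2$,
\begin{equation}
\cos\big[\vartheta(2\omega/\sqrt\pi-1)\big]\geq f(\omega)\equiv1-\frac\pi2\Big(\omega-\frac{\sqrt\pi}2\Big)^2 .
\end{equation}
The larger zero of $f$ is $\omega_*=1.684$. Below $\omega_*$ the cosine is nonnegative, and above it $f$ is negative. In both ranges, the quantity averaged in Eq.~(\ref{efit}) is therefore at least $e^{-\omega_*\gamma/\sigma}f(\omega)$.

It remains to show that $\langle f\rangle\geq c\equiv1+\pi/4-\pi^2/8=0.552$. Every allowed $W$ is a positive superposition of step functions with thresholds $v\in[0,1]$. It is thus enough that
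\begin{equation}
\Phi(v)=\int_v^\infty d\omega\,e^{-\omega^2}(f-c)
=\frac\pi4\Big[(\sqrt\pi-v)e^{-v^2}-\sqrt\pi\,\text{erfc}\,v\Big]
\end{equation}
be nonnegative on $[0,1]$. This holds because $\Phi(0)=0$, $\Phi(1)=0.004$, and the only stationary point in between is a maximum at $v=0.352$. We conclude that
\begin{equation}
0.55\,e^{-0.85\,\Gamma/\sigma_m}\,\epsilon_\text{eff}^2\;\leq\;\max_{x_0}\epsilon_\text{fit}^2(x_0)\;\leq\;\epsilon_\text{eff}^2 .
\label{floor}
\end{equation}

\section{Phenomenological analysis}

All numbers in this section follow from the formulas above, with each constraint treated as a sharp cut. We allow $|\delta_s|\leq0.1$ as in Ref.~\cite{BDW}, and take $m_Q\geq1.6$ TeV as in Ref.~\cite{DT2}. For the LHCb and CMS dimuon limits \cite{LHCbA,CMSA} we use the rounded values compiled in Ref.~\cite{DT}, read conservatively as limits on $\epsilon$:
\begin{equation}
\epsilon_0=\begin{cases}1.5\times10^{-3},&10.6\text{ GeV}<m_{Z'}<30\text{ GeV},\\
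2\times10^{-3},&30\text{ GeV}\leq m_{Z'}<75\text{ GeV}.\end{cases}
\end{equation}
The published limits fluctuate with the mass, so we keep the dependence on $\epsilon_0$ explicit. Leading-order running gives $\eta=0.93$ at 12 GeV, $\eta\geq0.85$ below 65 GeV, $\eta\geq0.74$ below 10 TeV, and $\eta_Q=0.78$ at 1.6 TeV.

We take the radial mode of $\phi$ to be much heavier than the $B_s$ meson. Eq.~(\ref{ds}) also has corrections of order $m_{B_s}^2/m_{Z'}^2$. They can change $C_U$ by about 10\% at the lowest masses.

\medskip
\textbf{Constraints on the loop contribution:}

Eqs.~(\ref{CL})--(\ref{ds}) give $C_L^2=\pi\Lambda^2\delta_sX_\text{eff}^2\,z/(4\alpha m_Q^2D)$. Since $z/D<1/\eta_Q$,
\begin{equation}
|C_L|<0.43\,F\,\frac{|y|^2}{4\pi}
\end{equation}
for all $g_X$ and $m_{Z'}$. For the spectrum used in Refs.~\cite{DT,DT2} and $|y|^2\leq4\pi$, this is below 0.008. From now on we consider the lepton-universal case, in which the effects of $y$ are negligible.

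\medskip
\textbf{Constraints on $k$:}

LEP and SLD measured $\sin^2\theta_\text{eff}=0.23153\pm0.00016$ \cite{LEP}, and the SM value is $0.23155\pm0.00004$ \cite{PDG}. If no other contribution cancels Eq.~(\ref{seff}), then $|\rho-1|<3.2\times10^{-4}$ at $2\sigma$. Eq.~(\ref{rho}) becomes
\begin{equation}
\frac{\epsilon^2}{M^2}<1.07\times10^{-3}\left|\frac1{m_0^2}-\frac1{m_{Z'}^2}\right| .
\label{EW}
\end{equation}
For a light $Z'$ this is $|\epsilon|<0.033$, in line with the global fit of Ref.~\cite{Curtin}. It keeps Eq.~(\ref{amu}) below $10^{-10}$ for $m_{Z'}>10.6$ GeV, so the muon $g-2$ adds no constraint.

Between 10.6 and 30 GeV we can also require $\epsilon_\text{fit}<\epsilon_0$ at every test mass. Eq.~(\ref{floor}) then gives, for any branching ratio,
\begin{equation}
|\epsilon|<7.6\,\epsilon_0\,e^{0.43\,\Gamma/\sigma_m}.
\label{newk}
\end{equation}
Table \ref{tabk} compares this with the usual recast. For the widths shown it is stronger than that recast, than Eq.~(\ref{EW}), and than the limit of about 0.02 that deep inelastic scattering sets below 10 GeV \cite{DIS}. Eq.~(\ref{newk}) relies on our description of the fit. An experimental limit would require fitting Eq.~(\ref{shape}) to the data.

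\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$\Gamma/m_{Z'}$&$5\times10^{-4}$&$2.5\times10^{-3}$&$5\times10^{-3}$\\
\hline
From $\mathcal B\epsilon^2<\epsilon_0^2$&0.016&0.024&0.029\\
From Eq.~(\ref{newk})&0.012&0.014&0.018\\
\hline
\end{tabular}
\caption{Upper limits on $|\epsilon|$ for $\epsilon_0=1.5\times10^{-3}$ and $\sigma_m=0.005\,m_{Z'}$.}
\label{tabk}
\end{table}

\medskip
\textbf{Constraints on $C_U$ above 65 GeV:}

In this range $|1-m_0^2/m_{Z'}^2|<1$. With $D\geq0.74$, Eqs.~(\ref{master}) and (\ref{EW}) give
\begin{equation}
|C_U|\lesssim0.61 .
\label{heavy}
\end{equation}
This holds for any $k$ and any decay modes, including the region near $m_Z$ that dimuon searches leave out.

\medskip
\textbf{Constraints on $C_U$ below 65 GeV:}

Here $M=m_{Z'}$ to better than a percent. Eqs.~(\ref{master}) and (\ref{EW}) alone would allow $|C_U|$ up to about 5, so the decays of the $Z'$ must be examined.

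We make two assumptions on the quark couplings. The first is $|w_d|\ll|w_s|\leq|w_b|$. The direct couplings to the first two generations are then at most of order $|g_{sb}|$, which is below 5\% of $|\epsilon|e$ whenever $|C_U|>0.5$. The production rate is thus at least that of a dark photon, up to the few-percent share of $b\bar b$ fusion. The second assumption is $|w||\xi|\leq1$. It is automatic for $|w|\leq1$, and omits only the corner where both the Yukawa coupling and the mixing angle are large.

The vectorlike leptons are too heavy to appear in $Z'$ decays, because LEP requires $m_L\gtrsim100$ GeV \cite{BDW}. The width into $\chi_r\chi_i$ is at most $\alpha_Xm_{Z'}/12$. The direct coupling to $b_L$ would by itself give at most $2\alpha_X|\xi|^4m_{Z'}$. It interferes with the kinetic-mixing amplitude, whose $b\bar b$ width is at most $\Gamma_0/3$. Applying $|\mathcal A+\mathcal A'|^2\leq4|\mathcal A|^2+\frac43|\mathcal A'|^2$ to this channel, we obtain
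\begin{equation}
\Gamma\leq2\Gamma_0+\frac{\alpha_Xm_{Z'}}{12}\big(1+32|\xi|^4\big)
=2\Gamma_0+\frac{\pi m_{Z'}^3}{12\,\eta_Qm_Q^2}\,(D-\eta'),
\label{width}
\end{equation}
where $\eta'=\eta-\eta_Q|w|^2|\xi|^2/\pi^2\geq0.77$. The last step uses Eq.~(\ref{z}) and $z|\xi|^2=|w|^2/32\pi^2$. A large width thus forces a large $D$, which suppresses $C_U$ in Eq.~(\ref{master}).

Suppose first that $\Gamma>10^{-3}m_{Z'}$. Eq.~(\ref{EW}) gives $2\Gamma_0<4\times10^{-5}m_{Z'}$, so Eq.~(\ref{width}) requires $m_{Z'}^2D>3.66\times10^{-3}\eta_Qm_Q^2$. With $|\epsilon|<0.033$, Eq.~(\ref{master}) yields
\begin{equation}
|C_U|<0.57 .
\label{broad}
\end{equation}

Suppose next that $\Gamma\leq10^{-3}m_{Z'}$. The resonance is then narrow compared with the resolution. The interference is odd in $x$ and does not affect a fit at the true mass, so $\mathcal B\epsilon^2\leq\epsilon_0^2$ is a necessary condition. Define
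\begin{equation}
P=\frac{\epsilon^2}{D},\qquad G=\frac{\pi\epsilon_0^2m_{Z'}^2}{12\gamma_0\eta_Qm_Q^2}.
\end{equation}
With Eq.~(\ref{width}), this condition implies
\begin{equation}
P^2D^2-(2\epsilon_0^2P+G)D+G\eta'\leq0 .
\label{quadratic}
\end{equation}
A solution for $D$ exists only if the discriminant is nonnegative, that is, if $2\epsilon_0^2P+G\geq2P\sqrt{G\eta'}$. Since $|C_U|^2=\Lambda^2|\delta_s|P/m_{Z'}^2$, we arrive at
\begin{equation}
|C_U|^2\leq\frac{\Lambda^2|\delta_s|\,\epsilon_0}{m_{Z'}m_Q}
\sqrt{\frac{\pi}{48\gamma_0\eta_Q\eta'}}
\left[1-\frac{\epsilon_0m_Q}{m_{Z'}}\sqrt{\frac{12\gamma_0\eta_Q}{\pi\eta'}}\right]^{-1},
\label{ceiling}
\end{equation}
provided the bracket is positive. The parameters $g_X$, $k$, $m_{\chi_r}$ and $m_{\chi_i}$ have dropped out. The maximum lies near $z=1$, where the tree and box contributions to $B_s$ mixing are equal.

Eq.~(\ref{quadratic}) only becomes stronger when $m_Q$, $\eta$ or $\gamma_0$ increases, so the bound may be evaluated at their smallest values. The smallest $\gamma_0$ is 0.016: by Eq.~(\ref{exchange}), mixing with the $Z$ increases every partial width below $m_Z$, because $s_W^2<1/4$. The bracket then lies between 0.94 and 1. The results are in Table \ref{tabC}.

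\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$m_{Z'}$ (GeV)&10.6&12&15&20&30&65\\
\hline
Bound on $|C_U|$&0.72&0.68&0.60&0.52&0.49&0.33\\
\hline
\end{tabular}
\caption{Eq.~(\ref{ceiling}) for $|\delta_s|=0.1$ and $m_Q=1.6$ TeV.}
\label{tabC}
\end{table}

Eqs.~(\ref{heavy}), (\ref{broad}) and (\ref{ceiling}) cover all cases, and none of them uses Eq.~(\ref{newk}). Together they give
\begin{equation}
|C_U|\lesssim\sqrt{\frac{|\delta_s|}{0.1}}\times
\begin{cases}0.73,&10.6\text{ GeV}<m_{Z'}<15\text{ GeV},\\
0.61,&15\text{ GeV}\leq m_{Z'}<10\text{ TeV}.\end{cases}
\label{global}
\end{equation}
For $|\delta_s|=0.1$ these fall short of the central value in Eq.~(\ref{fit}) by about $1\sigma$ and $2\sigma$. The SM prediction $\Delta M_s=(18.23\pm0.63)\text{ ps}^{-1}$ \cite{ABLR} and the measured $17.77\text{ ps}^{-1}$ would instead give $\delta_s<0.05$ at $2\sigma$ for real $C_U$. The two bounds then become 0.52 and 0.43.

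\medskip
\textbf{Benchmark points:}

Table \ref{bench} lists two points with $m_{Z'}=12$ GeV and $m_{\chi_r}=m_{\chi_i}=2.8$ GeV. We take $w_b=1$, $w_d=0$, $|V_{tb}V_{ts}^*|=0.041$ and negligible Higgs portal couplings. The sign of $k$ is chosen to make $C_U$ negative.

Point A belongs to the BDW model. It reaches 79\% of the bound at this mass, so Eq.~(\ref{ceiling}) cannot be improved much with the same inputs.

The derivation also shows how to exceed the bound. Additional light states that multiply the invisible width by $n$ raise the limit on $|C_U|$ roughly by $n^{1/4}$, until the interference becomes visible. For $\Gamma\ll\sigma_m$ and masses between 10.6 and 30 GeV, Eqs.~(\ref{master}) and (\ref{newk}) give
\begin{equation}
|C_U|\lesssim\frac{18\text{ GeV}}{m_{Z'}}
\end{equation}
for any such states. Point B adds one SM-singlet Dirac fermion with $U(1)_X$ charge 4 and mass 3 GeV, and reproduces Eq.~(\ref{fit}).

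\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c||c|c|c|c|c|}
\hline
&$m_Q$ (TeV)&$g_X$&$w_s$&$|\epsilon|$&$z$&$\delta_s$&$\mathcal B$&$10^3\epsilon_\text{eff}$&$C_U$\\
\hline
A&1.6&0.05&0.120&0.006&1.13&0.096&0.048&1.44&$-0.53$\\
B&2.0&0.02&0.095&0.008&0.28&0.098&0.006&1.44&$-0.90$\\
\hline
\end{tabular}
\caption{Benchmark points without (A) and with (B) the additional singlet.}
\label{bench}
\end{table}

Both points satisfy Eq.~(\ref{EW}). By the upper inequality in Eq.~(\ref{floor}), they also satisfy the dimuon limit at every test mass. They preserve lepton universality and leave the $B_s\to\mu^+\mu^-$ amplitude unchanged. The dark states are too heavy to be pair-produced in $B$ decays, and the $Z'$ is beyond the reach of the BaBar monophoton search \cite{BaBar}. At point B the dimuon signal is almost entirely interference, with a dip below $m_{Z'}$ and a peak above it.

We have not studied the relic abundance of the stable dark states, nor recast the LHC searches for $Q$ decaying to a quark and missing energy. These could constrain the two points further, but cannot weaken the upper bounds.

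\section{Conclusion}

We have obtained the Wilson coefficients of the BDW model in closed form for arbitrary kinetic mixing. The right-handed current is fixed by the quark masses, and the loop-induced muon coupling vanishes for degenerate scalars. Once these two facts are imposed, the viable regions reported earlier disappear.

Kinetic mixing still generates a lepton-universal $C_9$. Hiding the $Z'$ from dimuon searches increases the box contribution to $B_s$ mixing, and this limits the shift to about 0.7 between 10.6 GeV and 10 TeV, under the assumptions of Section 4. A value of $-0.53$ is attained in the model itself, and $-0.9$ with one more singlet fermion. In the latter case the $Z'$ leaves a dip and a peak in the dimuon spectrum, with a size close to the present LHCb sensitivity. A fit of Eq.~(\ref{shape}) to the data between 10.6 and 20 GeV would test this explanation directly.

\end{document}
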